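\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dTV}{d_{\rm TV}}
\newcommand{\CB}{{\cal C}_B}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\diamondsuit$\medskip}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Law}{Law}

\title{Dimension-Free Recursive Importance Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the total cost, learning included, of adaptive importance sampling on a Gaussian space of any dimension, such as Wiener space. The payoff $F$ is a nonnegative Borel function known only through its values. Suppose that some \emph{unknown} drift brings the relative second moment down from $e^L$ to $R$. We show that, starting from a single draw of the zero-variance distribution, $\E[F(X)]$ can be computed to a prescribed relative precision with $R^{4+\kappa}L^{O(1)}$ evaluations of $F$, for any $\kappa>0$. The dimension does not appear in this bound, although finding a good drift in $\R^d$ can take $d/2$ evaluations. For a rare event $\{S(X)>s^*\}$ no initial draw is needed, provided that each lower level also admits a good drift.

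The results extend to R\'enyi divergences of every order $\alpha\in(1,2]$, and $4$ is the smallest exponent that is valid for all these orders.
\end{abstract}

\noindent{\em 2020 Mathematics Subject Classification: 65C05, 65Y20, 60H35, 60F10.}

\section{Introduction}

Let $X$ be a centered Gaussian vector with distribution $\gamma$ on a separable Banach space $E$, and let $F:E\to\R_+$ be a Borel function with $0<\E[F^2(X)]<+\infty$. We want to compute
\[
m=\E[F(X)]
\]
with a small relative error, and we count the evaluations of $F$ that this takes. The two cases to keep in mind are $E=\R^d$ and Wiener space, where $F(X)$ is a path-dependent payoff of a diffusion driven by $X$.

Importance sampling by translation draws from the distribution $\gamma_\theta$ of $X+\theta$, where the drift $\theta$ lies in the Cameron--Martin space $H$. The second moment of the resulting estimator is
\[
V(\theta)=\E\Big[F^2(X)\,e^{-\ps{\theta,X}+|\theta|^2/2}\Big].
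\]
Suppose that
\begin{equation}\label{intro}
V(0)\le e^L m^2\qquad\mbox{and}\qquad V(\theta)\le R\,m^2\quad\mbox{for some }\theta\in H.
\end{equation}
A relative error $\eps$ then costs about $e^L\eps^{-2}$ evaluations by crude Monte Carlo, and $R\,\eps^{-2}$ evaluations for someone who knows $\theta$. When $F$ is an indicator function one may take $L=\log(1/m)$. The gain can be exponential: $R$ is of order $\sqrt L$ for a half-space, and for the smooth events studied in~\cite{LRSS}.

Of course $\theta$ is unknown. Arouna~\cite{ARO} proposed to minimize $V$ by a truncated Robbins--Monro algorithm. Lemaire and Pag\`es~\cite{LP} removed the truncations without assuming any smoothness of $F$, and they treated diffusions by restricting $\theta$ to a finite-dimensional subspace of $H$. Jourdain and Lelong~\cite{JL} minimize an empirical version of $V$. These works prove limit theorems for a fixed payoff and a fixed number of parameters. They leave open whether the search for $\theta$ is cheaper than the computation it is meant to speed up. There are two obstacles. The first is rarity: on an indicator function, a recursion started at $0$ waits about $1/m$ steps before its first move. The second is the dimension of $\theta$.

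The cross-entropy method~\cite{RK} addresses the first obstacle through intermediate levels. Beh, Shadmi and Simatos~\cite{BSS} proved that a sample size polynomial in $d$ is enough for it, assuming that $m$ stays away from $0$. For a \emph{given} proposal, the required sample size is well understood~\cite{CD,BS,BFMS}. For $m\to0$, efficient proposals are available when the problem is smooth and its most likely point can be computed~\cite{GHS,LRSS,WKT}. For log-concave integrands there are bounds polynomial in $d$ (see~\cite{GLL}). For general Borel payoffs, we know of no earlier bound on the total cost that is polynomial in $L$, $R$ and $d$.

\medskip
In this paper we prove bounds that are polynomial in $L$ and $R$ and do not depend on the dimension at all. Let $\pi=F\gamma/m$ be the zero-variance distribution, and call a \emph{hit} a random point with distribution $\pi$. For an indicator function, a hit is one occurrence of the event.
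\begin{itemize}
\item[--] \emph{One hit is enough} (Theorem~\ref{main}). Under the sole assumption~\eqref{intro}, a recursive procedure started from one hit computes $m$ with relative error $\eps$. For any $\lambda\ge1$ and $\kappa>0$, and at a fixed confidence level, it uses
\[
R^{2+\lambda+1/\lambda+\kappa}\;\eps^{-2-2/\lambda}\;\big(L\log(L/\eps)\big)^{O(1)}
\]
evaluations, up to a constant. It also returns a new, nearly independent hit.
\item[--] \emph{With a score function, no hit is needed} (Theorem~\ref{levels}). A bound of the same form holds from scratch for $m=\P(S(X)>s^*)$, provided that~\eqref{intro} holds at every level $s\le s^*$. For small noise diffusions, the cost is subexponential as soon as the most likely path is unique at each level and the rate function has no jump (Corollary~\ref{smallnoise}).
\item[--] \emph{Lower bounds} (Theorem~\ref{lower}). With neither a hit nor a score, almost $e^L$ evaluations can be necessary even if $R=O(\sqrt L)$. The exponent $4$ of $R$, obtained for $\lambda=1$, holds for moments of any order $\alpha\in(1,2]$, and no smaller exponent does. Finally, returning a good drift in $\R^d$ can require $d/2$ evaluations. So no method that first computes $\theta$ can achieve our bounds.
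\end{itemize}

The procedure does not look for $\theta$. We write $X$ as a normalized sum of $K$ independent copies and we draw $M$ candidates for each copy. This gives a random set of $M^K$ points of $E$, among which we place the hit. By hypercontractivity, the average of $F$ over this set is close to $m$, with $K$ and $M$ independent of the dimension. On this set the unknown drift becomes an unknown product distribution with nearly uniform marginals. We then release the $K$ coordinates of the hit one by one, from the last to the first, and fit a product proposal at each step. The key point is that \emph{every} distribution met on the way is close to that same unknown product distribution. Each fit is therefore pulled back toward it, and errors do not accumulate.

Several ingredients have been used elsewhere. Pools of candidates that contain the current state appear in Neal's embedded hidden Markov models~\cite{NEA}. The average over all combinations is the product-form estimator of~\cite{KCJ}, and random linear combinations serve to reduce the dimension of Gaussian space in~\cite{GKR}. Fitting marginals is the cross-entropy update for product distributions~\cite{HDM}. Learning backward along one successful trajectory is a known heuristic in reinforcement learning~\cite{SC}. To climb the levels we use the last particle algorithm of~\cite{GHM}.

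Section~\ref{finite} deals with finite product spaces and with random pools, and gives a first application to the Esscher transform. Section~\ref{gauss} contains the main results. Section~\ref{remarks} gives the lower bounds and says what is left open. Two classical inequalities are proved in the Appendix.

\smallskip
\noindent{\sc Notations:} $\bullet$ $[M]=\{1,\dots,M\}$, and $\dTV(P,Q)=\sup_A|P(A)-Q(A)|$.

\noindent$\bullet$ $D_\alpha(P|Q)=\frac1{\alpha-1}\log\int(\frac{dP}{dQ})^\alpha dQ$ is the R\'enyi divergence and $D_1$ is the relative entropy. These divergences are nondecreasing in $\alpha$, additive over products, and do not increase when one takes marginals~\cite{VEH}. We also use the variational inequality
\begin{equation}\label{DV}
D_1(P|Q)\ge\int\varphi\,dP-\log\int e^{\varphi}dQ .
\end{equation}

\noindent$\bullet$ Throughout the paper $\alpha\in(1,2]$, $\lambda\ge1$ and $B>1$. We set
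\[
\alpha'=\frac{\alpha}{\alpha-1},\qquad \beta=\alpha'\Big(1+\frac1\lambda\Big),\qquad b=\frac1{\beta-1}\in(0,1),\qquad \tau=1+\frac1\lambda+(1+\lambda)B^{2\lambda+3}.
\]
Note that $\tau\to2+\lambda+1/\lambda$ as $B\to1$. Unless otherwise stated, $C$ denotes a constant that depends only on $\alpha$, $\lambda$, $B$ and may change from one occurrence to the next.

\section{The finite setting}\label{finite}

\subsection{Product distributions as proposals}

Our first lemma is classical. Part $(a)$ is a weak triangle inequality as in~\cite{MIR}, and part $(b)$ is of von Bahr--Esseen type~\cite{VBE}. The proof is in the Appendix.

\begin{Lem}\label{classical}
$(a)$ For all probability measures $P\ll P'\ll P''$,
\[
D_{1+b}(P|P'')\le\Big(1+\frac1\lambda\Big)D_\alpha(P|P')+D_{1+\lambda}(P'|P'').
\]
$(b)$ Assume $D_{1+b}(P|P'')\le\rho$ and set $W=dP/dP''$. Let $U_1,\dots,U_n$ be i.i.d.\ with distribution $P''$, and let $\Psi$ be a measurable map into a Euclidean space with $\|\Psi\|\le c$. Then
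\[
\E\Big\|\frac1n\sum_{i=1}^nW(U_i)\Psi(U_i)-\int\Psi\,dP\Big\|\le2c\,\Big(\frac{e^\rho}{n}\Big)^{1/\beta}.
\]
\end{Lem}

Let $K$ and $M$ be positive integers and let $J\subset[K]$. We identify a product distribution on $[M]^J$ with the family $(p_j)_{j\in J}$ of its marginals. Such families lie in the Euclidean space $(\R^M)^J$, equipped with
\[
(v,v')=M\sum_{j\in J}\sum_{i=1}^Mv_j(i)v'_j(i),\qquad\|v\|^2=(v,v).
\]
Whatever $J$ is, we denote by $\CB$ the compact convex set of families of probability vectors such that
\[
B^{-1}\le M p_j(i)\le B\qquad\mbox{for all }j\in J,\ i\in[M],
\]
and by $\Proj$ the Euclidean projection on $\CB$. For $a\in[M]^J$ we set $\Phi(a)=(\delta_{a_j})_{j\in J}$. Thus $\nu(\Phi)=\int\Phi\,d\nu$ is the family of marginals of a distribution $\nu$.

The next lemma says that if $\nu$ is close to some $q\in\CB$, then the marginals of $\nu$ locate $q$, however irregular $\nu$ may be.

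\begin{Lem}\label{rigid}
Let $q\in\CB$.

\noindent$(a)$ For every distribution $\nu$ on $[M]^J$, $\;\|\Proj(\nu(\Phi))-q\|^2\le2B^3D_1(\nu|q)$.

\noindent$(b)$ For every $p\in\CB$, $\;D_{1+\lambda}(q|p)\le\frac{1+\lambda}2B^{2\lambda-1}\|p-q\|^2$.
\end{Lem}

\proof $(a)$ Set $v=\Proj(\nu(\Phi))-q$. Since $q\in\CB$, the characterization of the projection on a convex set gives $(\nu(\Phi)-q,v)\ge\|v\|^2$. Let $\varphi_j=B^{-3}Mv_j$. We have
\[
\varphi_j\le B^{-3}(B-B^{-1})\le1-B^{-2}\le2\log B,
\]
so that $e^{\varphi_j}\le1+\varphi_j+\frac12B^2\varphi_j^2$. Moreover $\sum_jq_j(\varphi_j^2)\le B^{-5}\|v\|^2$. Inequality~\eqref{DV} with $\varphi(a)=\sum_j\varphi_j(a_j)$ yields
\[
D_1(\nu|q)\ge B^{-3}\big(\nu(\Phi)-q,v\big)-\frac{B^2}2\sum_jq_j(\varphi_j^2)\ge\frac{\|v\|^2}{2B^3}.
\]
$(b)$ The ratio $g=q_j/p_j$ is at most $B^2$. By Taylor's formula,
\[
g^{1+\lambda}\le1+(1+\lambda)(g-1)+\tfrac12\lambda(1+\lambda)B^{2\lambda-2}(g-1)^2 .
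\]
Now $p_j(g-1)=0$ and $p_j((g-1)^2)\le BM\sum_i(q_j(i)-p_j(i))^2$. We integrate against $p_j$, use $\log(1+x)\le x$, and sum over $j$.\cqfd

Closeness to a product distribution also survives conditioning along a typical point. For $a\in[M]^K$ we write $a_{<k}=(a_1,\dots,a_{k-1})$, and for a product distribution $q$ we write $q^k=\bigotimes_{j\ge k}q_j$.

\begin{Lem}\label{cond}
Let $\nu$ be a distribution on $[M]^K$ and let $q\in\CB$ satisfy $D_\alpha(\nu|q)\le r$. Let $a^0$ have distribution $\nu$, and let $\nu_k$ be the distribution of $(a_k,\dots,a_K)$ under $\nu$ given $a_{<k}=a^0_{<k}$. For every $\eta\in(0,1)$, with probability at least $1-2\eta$,
\[
\forall\,k\in[K],\qquad D_\alpha(\nu_k|q^k)\le r+\alpha'\log(1/\eta).
\]
\end{Lem}

\proof Set $w=d\nu/dq$, $w_k=\E_q[w\,|\,a_{<k}]$ and $N_k=\E_\nu[w^{\alpha-1}|\,a_{<k}]$. Since $q$ is a product, $d\nu_k/dq^k=w/w_k$. Hence
\[
e^{(\alpha-1)D_\alpha(\nu_k|q^k)}=N_k\,w_k^{1-\alpha}.
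\]
Under $\nu$, $(N_k)$ is a nonnegative martingale with $N_1\le e^{(\alpha-1)r}$, and $(1/w_k)$ is a nonnegative super-martingale with $w_1=1$. By the maximal inequality, with probability at least $1-2\eta$, we have $N_k\le e^{(\alpha-1)r}/\eta$ and $1/w_k\le1/\eta$ for all $k$. Then $N_kw_k^{1-\alpha}\le e^{(\alpha-1)r}\eta^{-\alpha}$.\cqfd

\subsection{Design of the algorithm}\label{design}

Let $f:[M]^K\to\R_+$ have mean $\bar f=M^{-K}\sum_af(a)>0$, and let $\nu$ be the distribution proportional to $f$. We are given a point $a^0\in[M]^K$ and a batch size $n$. Let $u$ be the uniform distribution on $[M]$.

We start from the empty family $p^{K+1}$. For $k=K,K-1,\dots,1$, we draw a fresh i.i.d.\ sample $U_1,\dots,U_n$ from the distribution $\tilde p^k=u\otimes p^{k+1}$ on $[M]^{\{k,\dots,K\}}$, and we set
\begin{equation}\label{algo}\tag{Algo}
\omega_i=\frac{f(a^0_{<k},U_i)}{\tilde p^k(U_i)},\qquad\qquad p^k=\Proj\bigg(\frac{\sum_i\omega_i\,\Phi(U_i)}{\sum_i\omega_i}\bigg).
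\end{equation}
The last batch ($k=1$) provides two outputs. The first is the estimate $\hat f=\frac1{nM^K}\sum_i\omega_i$. The second is a point $a^1$, picked among the $U_i$ with probabilities proportional to the $\omega_i$. If all the weights of a batch vanish, we set $p^k=\tilde p^k$, and $a^1=a^0$ if $k=1$. The procedure evaluates $f$ exactly $Kn$ times.

\begin{Pro}\label{core}
Assume that $D_\alpha(\nu|q)\le r$ for some $q\in\CB$, and that $a^0$ has distribution $\nu$. There is a constant $C$ such that, if $\eta\in(0,1)$ and
\[
n\ge C\,e^{\tau r}\,\eta^{-\tau\alpha'-\beta}\,(K^3M)^{\beta/2},
\]
then
\[
\P\big(|\hat f/\bar f-1|>M^{-1/2}\big)\le4\eta\qquad\mbox{and}\qquad\dTV\big(\Law(a^0,a^1),\nu\otimes\nu\big)\le4\eta .
\]
\end{Pro}

\proof Set $r'=r+\alpha'\log(1/\eta)$ and $\Delta=1+\sqrt{2B^3r'}$. We work conditionally on a value of $a^0$ for which the conclusion of Lemma~\ref{cond} holds. Say that step $k$ \emph{succeeds} if $\|p^k-q^k\|\le\Delta$. By convention, step $K+1$ succeeds. Assume that step $k+1$ has succeeded, and condition on the batches drawn so far.

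\smallskip
-- {\em The proposal is good}: We have $D_{1+\lambda}(q_k|u)\le\log B$ and $\Delta^2\le2B^4r'+\frac B{B-1}$. Lemma~\ref{classical}$(a)$ and Lemma~\ref{rigid}$(b)$ give
\[
D_{1+b}(\nu_k|\tilde p^k)\le\Big(1+\frac1\lambda\Big)r'+\log B+\frac{1+\lambda}2B^{2\lambda-1}\Delta^2\le\tau r'+C_0=:\rho,
\]
where $C_0$ depends only on $\lambda$ and $B$. We choose the constant $C$ in the statement so that
\[
\sigma:=\Big(\frac{e^\rho}n\Big)^{1/\beta}\le\frac{\eta}{10K\sqrt{KM}} .
\]

-- {\em Step $k$ succeeds}: The weights $\omega_i$ are proportional to $W_i=\nu_k(U_i)/\tilde p^k(U_i)$. Set
\[
\bar W=\frac1n\sum_iW_i\qquad\mbox{and}\qquad\Xi=\frac1n\sum_iW_i\big(\Phi(U_i)-\nu_k(\Phi)\big).
\]
Since $\|\Phi-\nu_k(\Phi)\|^2\le2KM$, Lemma~\ref{classical}$(b)$ gives
\begin{equation}\label{L1}
\E|\bar W-1|\le2\sigma\qquad\mbox{and}\qquad\E\|\Xi\|\le2\sigma\sqrt{2KM}.
\end{equation}
So $\bar W\ge\frac12$ and $\|\Xi\|\le\frac12$, except with probability at most $4\sigma+4\sigma\sqrt{2KM}\le\eta/K$. In that case $p^k=\Proj(\nu_k(\Phi)+\Xi/\bar W)$ with $\|\Xi/\bar W\|\le1$. As $\Proj$ is $1$-Lipschitz and $D_1(\nu_k|q^k)\le r'$, Lemma~\ref{rigid}$(a)$ shows that $\|p^k-q^k\|\le\Delta$.

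\smallskip
-- {\em The outputs}: With probability at least $1-3\eta$, the conclusion of Lemma~\ref{cond} holds and steps $K,\dots,2$ all succeed. Then~\eqref{L1} holds for the last batch, for which $\nu_1=\nu$ and $\hat f/\bar f=\bar W$. The first claim follows because $2\sigma\sqrt M\le\eta$.

Let $\varphi$ take values in $[0,1]$. Given the last batch, the mean of $\varphi(a^1)$ differs from $\frac1n\sum_iW_i\varphi(U_i)$ by at most $|\bar W-1|$, even if $\bar W=0$. The latter sum has expectation $\nu(\varphi)$. Hence, on the above event, the distribution of $a^1$ given $a^0$ and the previous batches is within $2\sigma\le\eta$ of $\nu$. This proves the second claim.\cqfd

\noindent{\bf Remark.} The radius $\Delta$ is the same at every step. The previous proposal is only used to estimate the marginals of $\nu_k$, and these are close to $q^k$ for a reason that does not involve the algorithm.

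\subsection{Independent inputs: reduction to a random pool}\label{pool}

Let $\mu=\mu_1\otimes\dots\otimes\mu_K$ be a product of probability measures on arbitrary measurable spaces. Let $G\ge0$ be measurable with $m=\int G\,d\mu\in(0,+\infty)$, and set $\Pi=G\mu/m$. We are given $Y^0=(Y^0_1,\dots,Y^0_K)$ with distribution $\Pi$.

We build a \emph{pool} $Z=(Y_{j,i})_{j\in[K],\,i\in[M]}$ as follows. We draw $a^0$ uniformly in $[M]^K$, we set $Y_{j,a^0_j}=Y^0_j$, and we draw every other $Y_{j,i}$ independently from $\mu_j$. For $a\in[M]^K$, let
\[
Y_a=(Y_{1,a_1},\dots,Y_{K,a_K})\qquad\mbox{and}\qquad f(a)=G(Y_a).
\]
We run~\eqref{algo} on $f$ from $a^0$, and we return $\hat m=\hat f$ and $Y^1=Y_{a^1}$.

Let $\P_0$ be the distribution of $(Z,a^0)$ when $Y^0$ is drawn from $\mu$ instead of $\Pi$. Under $\P_0$, the $Y_{j,i}$ and $a^0$ are all independent, and $\xi:=\bar f/m$ has mean $1$. The true distribution of $(Z,a^0)$ has density $f(a^0)/m$ with respect to $\P_0$. Consequently,
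\begin{equation}\label{planted}
Z\mbox{ has density }\xi\mbox{ with respect to }\P_0,\quad\mbox{and, given }Z,\ a^0\mbox{ has distribution }\nu\propto f.
\end{equation}

\begin{Pro}\label{transfer}
Let $\eps,\eta\in(0,\frac12]$ and $M\ge\max(K/\eta,\eps^{-2})$. Assume that there are positive probability densities $\ell_j$ with respect to $\mu_j$ such that
\begin{itemize}
\item[$(i)$] $D_\alpha\big(\Pi\,\big|\bigotimes_j\ell_j\mu_j\big)\le\log R$,
\item[$(ii)$] $\P_0\big(B^{-1/2}\le\ell_j(Y_{j,i})\le B^{1/2}\mbox{ for all }j,i\big)\ge1-\eta$,
\item[$(iii)$] $\E_0[(\xi-1)^2]\le\eps^2\eta^2$.
\end{itemize}
There is a constant $C$ such that, if $n\ge C\,R^\tau\eta^{-2\tau\alpha'-\beta}(K^3M)^{\beta/2}$, then
\[
\P\big(|\hat m/m-1|>3\eps\big)\le9\eta\qquad\mbox{and}\qquad\dTV\big(\Law(Y^0,Y^1),\Pi\otimes\Pi\big)\le11\eta .
\]
\end{Pro}

\proof -- {\em The estimate}: Set $\bar\ell_j=\frac1M\sum_i\ell_j(Y_{j,i})$ and $q_j(i)=\ell_j(Y_{j,i})/(M\bar\ell_j)$. When $\xi>0$, a direct computation gives
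\[
e^{(\alpha-1)D_\alpha(\nu|q)}=\xi^{-\alpha}\,\Lambda^{\alpha-1}\,T,
\]
where
\[
\Lambda=\prod_j\bar\ell_j\qquad\mbox{and}\qquad T=\frac1{M^K}\sum_a\Big(\frac{f(a)}m\Big)^{\alpha}\prod_j\ell_j(Y_{j,a_j})^{1-\alpha}.
\]
We have $\E_0[\Lambda]=1$, and $\E_0[T]\le R^{\alpha-1}$ by $(i)$. Let $\Omega$ be the set of pools that satisfy the bounds in $(ii)$ together with
\[
|\xi-1|\le\eps,\qquad\Lambda\le1/\eta,\qquad T\le R^{\alpha-1}/\eta .
\]
By the Markov and Chebyshev inequalities, $\P_0(\Omega^c)\le4\eta$. By~\eqref{planted}, $\P(\Omega^c)\le4\eta+\E_0|\xi-1|\le5\eta$.

On $\Omega$ we have $q\in\CB$ and $D_\alpha(\nu|q)\le\log R+\alpha'\log(2/\eta)$. In view of~\eqref{planted}, Proposition~\ref{core} applies conditionally on $Z$. Since $\hat m/m=\xi\hat f/\bar f$ and $(1+\eps)^2\le1+3\eps$, the first claim follows.

\smallskip
-- {\em The new hit}: Proposition~\ref{core} also shows that $\Law(Z,a^0,a^1)$ is within $9\eta$ of the distribution under which $Z$ has density $\xi$ and, given $Z$, the two indices $a,a'$ are i.i.d.\ with distribution $\nu$. Take as reference measure a pool drawn under $\P_0$ with two independent uniform indices. This last distribution then has density $g_1$, where we set
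\[
g_2=\frac{f(a)f(a')}{m^2},\qquad g_1=\frac{g_2}{\xi}\,\ind_{\{\xi>0\}},\qquad g_3=g_2\,\ind_{\{a_j\ne a'_j\ \text{for all }j\}} .
\]
If $a_j\neq a'_j$ for all $j$, then $Y_a$ and $Y_{a'}$ are independent under $\P_0$. So the image by $(Y_a,Y_{a'})$ of the measure with density $g_3$ is $(1-1/M)^K\,\Pi\otimes\Pi$, and $(1-1/M)^K\ge1-\eta$. Furthermore,
\[
\|g_1-g_2\|_{L^1}=\E_0\big[\xi\,|1-\xi|\big]\le\eta,\qquad\|g_2-g_3\|_{L^1}=\E_0[\xi^2]-(1-1/M)^K\le2\eta .
\]
Hence the distribution of $(Y_a,Y_{a'})$ under $g_1$ is within $4\eta$ of $\Pi\otimes\Pi$ in $L^1$, that is, within $2\eta$ for $\dTV$.\cqfd

\subsection{A first illustration: the Esscher transform}

The procedure only needs to simulate the $\mu_j$. It never uses their densities or the $\ell_j$. It therefore competes with all bounded product changes of measure at once.

\begin{Thm}\label{product}
In the setting of Section~\ref{pool}, let $B_0>1$. Assume that $D_2\big(\Pi\,\big|\bigotimes_j\ell_j\mu_j\big)\le\log R$ for some unknown probability densities $\ell_j$ with values in $[1/B_0,B_0]$. Let $\eps,\delta\in(0,\frac12]$. Then the procedure can be tuned so that it makes at most $(RK/(\eps\delta))^{C}$ evaluations of $G$, where $C$ depends only on $B_0$, and
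\[
\P\big(|\hat m/m-1|>\eps\big)\le\delta,\qquad\dTV\big(\Law(Y^0,Y^1),\Pi\otimes\Pi\big)\le\delta .
\]
\end{Thm}

\proof We replace $\eps$ by $\eps/3$ and apply Proposition~\ref{transfer} with $\alpha=2$, $\lambda=1$, $B=B_0^2$, $\eta=\delta/11$ and $M=\lceil3RKB_0/(\eps\eta)^2\rceil$. Only $(iii)$ needs a proof.

Let $a,a'\in[M]^K$ and $J=\{j:a_j=a'_j\}$. Let $\Pi_J$ and $\mu_J$ be the marginals on $J$. Then
\[
\frac{\E_0[f(a)f(a')]}{m^2}=\int\Big(\frac{d\Pi_J}{d\mu_J}\Big)^2d\mu_J .
\]
This equals $1$ if $J$ is empty. It is always at most $B_0^{|J|}R$, because $D_2$ does not increase when one takes marginals. If $a$ and $a'$ are independent and uniform, $J$ contains each $j$ independently with probability $1/M$. Therefore
\[
\E_0[\xi^2]-1\le R\sum_{j}\E\big[B_0^{|J|}\ind_{\{j\in J\}}\big]=\frac{RKB_0}M\Big(1+\frac{B_0-1}M\Big)^{K-1}\le\frac{3RKB_0}M\le\eps^2\eta^2 .
\]
\cqfd

\noindent{\bf Example.} Suppose that the inputs take values in $[0,1]$, as default or failure indicators do. Then the Esscher densities $\ell_j(x)=e^{\theta_jx}/\int e^{\theta_jy}\mu_j(dy)$ lie in $[1/B_0,B_0]$ as soon as $|\theta_j|\le\log B_0$.

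\section{Adaptive variance reduction for Gaussian vectors and diffusions}\label{gauss}

\subsection{Framework and preliminaries}

We return to the setting of the introduction. The norm of $H$ is $|\cdot|$, and $\ps{\theta,X}$ is the Paley--Wiener integral, so that $d\gamma_\theta/d\gamma=e^{\ps{\theta,\cdot}-|\theta|^2/2}$. For $L,R\ge1$, our only assumption on the Borel function $F\ge0$ is
\begin{equation}\label{H}\tag{${\cal H}_{\alpha,L,R}$}
\begin{cases}
(i)&0<\E[F^2(X)]\le e^Lm^2<+\infty,\\
(ii)&\exists\,\theta\in H\ \mbox{ such that }\ D_\alpha(\pi|\gamma_\theta)\le\log R .
\end{cases}
\end{equation}

\noindent{\bf Remarks.} $\bullet$ Since $e^{D_2(\pi|\gamma_\theta)}=V(\theta)/m^2$, the case $\alpha=2$ is~\eqref{intro}. The assumption gets weaker as $\alpha$ decreases. The limit $e^{D_1(\pi|\gamma_\theta)}$ is, roughly, the sample size that importance sampling with drift $\theta$ really needs~\cite{CD}.

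\noindent$\bullet$ Let $X$ be a Brownian motion on $[0,T]$. The strong solution of a path-dependent SDE is a Borel function of $X$, and so is its Euler scheme. Every nonnegative square integrable payoff of these processes is thus covered. The function $V$ is then the one in~\cite[Section~3]{LP} with a trivial driver, considered here over \emph{all} square integrable deterministic drifts.

\medskip
Applying~\eqref{DV} to the multiples of $\ps{e,\cdot}$ gives, for every unit vector $e\in H$,
\begin{equation}\label{mean}
D_1(\pi|\gamma_\theta)\ge\frac12\Big(\int\ps{e,x}\,\pi(dx)-\ps{e,\theta}\Big)^2 .
\end{equation}
It follows that we may always assume in~\eqref{H} that
\begin{equation}\label{size}
|\theta|^2\le8L .
\end{equation}
Indeed $D_\alpha(\pi|\gamma)\le D_2(\pi|\gamma)\le L$, so $\theta=0$ is suitable if $\log R\ge L$. Otherwise we use~\eqref{mean} with $e=\theta/|\theta|$, once for $\gamma_\theta$ and once for $\gamma$, and we get $|\theta|\le2\sqrt{2L}$.

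We now split $X$ into $K$ pieces. In Section~\ref{pool} we take
\[
\mu_j=\gamma\qquad\mbox{and}\qquad G(y_1,\dots,y_K)=F\Big(\frac{y_1+\dots+y_K}{\sqrt K}\Big),
\]
so that $\int G\,d\mu=m$. Given a hit $X^0$, we draw independent vectors $\zeta_1,\dots,\zeta_K$ from $\gamma$ and we set
\[
Y^0_j=\frac{X^0}{\sqrt K}+\zeta_j-\frac1K\sum_{l=1}^K\zeta_l .
\]
If $X^0$ had distribution $\gamma$, these vectors would be i.i.d.\ with distribution $\gamma$, as one sees on the covariances. Since $K^{-1/2}\sum_jY^0_j=X^0$, the vector $Y^0$ built from a hit has distribution $\Pi$. We run the procedure of Section~\ref{pool}, and we return
\[
\hat m\qquad\mbox{and}\qquad X^1=\frac{Y^1_1+\dots+Y^1_K}{\sqrt K}.
\]

The following lemma removes the dimension from the problem.

\begin{Lem}\label{hyper}
Assume \eqref{H}$(i)$. If $K\ge2L$ and $M\ge4L$, then $\E_0[(\xi-1)^2]\le8L/M$.
\end{Lem}

\proof Let $a,a'\in[M]^K$ agree on exactly $\varrho K$ coordinates. Set $P_tF(x)=\E[F(tx+\sqrt{1-t^2}X)]$. We condition on the common pieces and apply Nelson's hypercontractivity inequality~\cite{NEL}, which states that $\|P_tF\|_{L^2(\gamma)}\le\|F\|_{L^{1+t^2}(\gamma)}$ for $t\in[0,1]$. This gives
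\[
\E_0[f(a)f(a')]=\|P_{\sqrt\varrho}F\|_2^2\le\|F\|_{1+\varrho}^2 .
\]
By H\"older's inequality, $\|F\|_{1+\varrho}\le\|F\|_1^{1-z}\|F\|_2^z$ with $z=2\varrho/(1+\varrho)$. Hence $\E_0[f(a)f(a')]\le m^2e^{2L\varrho}$. For independent uniform $a$ and $a'$, the number $\varrho K$ is binomial with parameters $K$ and $1/M$. Using twice that $e^x\le1+2x$ on $[0,1]$, we obtain
\[
\E_0[\xi^2]\le\Big(1+\frac{e^{2L/K}-1}M\Big)^K\le e^{4L/M}\le1+\frac{8L}M .
\]
\cqfd

\subsection{Starting from one hit}

We can now state the main result of the paper.

\begin{Thm}\label{main}
Let $\alpha\in(1,2]$, $\lambda\ge1$, $\kappa>0$ and $\beta=\frac\alpha{\alpha-1}(1+\frac1\lambda)$. There is a constant $C$, depending only on $\alpha,\lambda,\kappa$, with the following property. For all $L,R\ge1$ and $\eps,\delta\in(0,\frac12]$, one can choose $B,K,M,n$ so that the procedure makes at most
\begin{equation}\label{cost}
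C\;R^{2+\lambda+1/\lambda+\kappa}\;\eps^{-\beta}\;\big(L\log(L/\eps)\big)^{1+2\beta}\;\delta^{-C}
\end{equation}
evaluations of $F$, and so that, for every Gaussian space, every $F$ satisfying~\eqref{H} and every hit $X^0$,
\[
\P\big(|\hat m/m-1|>\eps\big)\le\delta\qquad\mbox{and}\qquad\dTV\big(\Law(X^0,X^1),\pi\otimes\pi\big)\le\delta .
\]
\end{Thm}

\proof We fix $B>1$ such that $\tau\le2+\lambda+1/\lambda+\kappa$. We replace $\eps$ by $\eps/3$ and we set
\[
\eta=\frac\delta{11},\qquad x=\frac L{\eps\eta}\ge2,\qquad K=\lceil C_1L\log x\rceil,\qquad M=\Big\lceil\frac{4K}{\eps^2\eta^2}\Big\rceil,
\]
where $C_1\ge3$ depends only on $B$ and is chosen below. Then $K\ge2L$ and $M\ge\max(4L,K/\eta,\eps^{-2})$. Let $\theta$ satisfy \eqref{H}$(ii)$ and~\eqref{size}. We check the assumptions of Proposition~\ref{transfer} with
\[
\ell_j(y)=\exp\Big(\frac{\ps{\theta,y}}{\sqrt K}-\frac{|\theta|^2}{2K}\Big).
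\]

-- {\em Assumption $(i)$}: The product $\prod_j\ell_j(y_j)$ is $\mu$-a.s.\ the value of $d\gamma_\theta/d\gamma$ at $K^{-1/2}\sum_jy_j$. The density of $\Pi$ is the value of $F/m$ at the same point. So the divergence in $(i)$ equals $D_\alpha(\pi|\gamma_\theta)$.

-- {\em Assumption $(ii)$}: Set $t=\frac12\log B$. Under $\P_0$, $\log\ell_j(Y_{j,i})$ is Gaussian with variance $v=|\theta|^2/K\le8L/K$ and mean $-v/2$. For large $C_1$ we have $v\le t$, and then
\[
\P_0\big(\exists\,j,i:\ |\log\ell_j(Y_{j,i})|>t\big)\le2KM\exp\Big(-\frac{t^2K}{64L}\Big).
\]
Now $K\le(C_1+1)x^2$, $M\le5Kx^2$ and $1/\eta\le x$. The right-hand side is thus at most $10(C_1+1)^2x^{7-t^2C_1/64}\,\eta$. This is at most $\eta$ for large $C_1$, uniformly in $x\ge2$.

-- {\em Assumption $(iii)$}: By Lemma~\ref{hyper}, $\E_0[(\xi-1)^2]\le8L/M\le4K/M\le\eps^2\eta^2$.

\smallskip
We take the smallest $n$ allowed by Proposition~\ref{transfer}. The number of evaluations is $Kn\le CR^\tau K^{1+2\beta}\eps^{-\beta}\eta^{-C}$, which is bounded by~\eqref{cost}.\cqfd

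\noindent{\bf Remarks.} $\bullet$ Take $\alpha=2$. The choice $\lambda=1$ gives $R^{4+\kappa}\eps^{-4}$, and a large $\lambda$ brings the power of $\eps$ as close as we wish to the Monte Carlo rate $\eps^{-2}$.

\noindent$\bullet$ The tuning only needs upper bounds for $L$ and $R$. The parameters $B$, $K$ and $M$ depend neither on $R$ nor on $\alpha$, and any larger $n$ is also suitable. Apart from drawing the pool and evaluating $F$, the work consists of $K$ additions in $E$ per evaluation and of polynomially many operations on real numbers.

\noindent$\bullet$ The hit need not be exact. If its distribution is at most $c\,\pi$, the probability that $|\hat m/m-1|>\eps$ is at most $c\,\delta$.

\subsection{Starting from scratch}

Rare events usually come with a score. Let $S:E\to\R$ be a Borel function such that $S(X)$ has a continuous distribution function, and let
\[
m=\P(S(X)>s^*)>0 .
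\]
For $s\le s^*$, we denote by $\pi_s$ the distribution of $X$ given $S(X)>s$.

We use two particles, drawn at first independently from $\gamma$. As long as the lower of their two scores, say $s$, satisfies $s\le s^*$, we perform a \emph{round}. We run the procedure of Theorem~\ref{main} for $F=\ind_{\{S>s\}}$, using the higher particle as the hit $X^0$, and we replace the lower particle by $X^1$. Once both scores exceed $s^*$, we run the procedure a last time for $F=\ind_{\{S>s^*\}}$ from the first particle, and we return $\hat m$. We give up if more than $N=\lceil8L/\delta\rceil$ rounds are needed.

\begin{Thm}\label{levels}
Let $\alpha,\lambda,\kappa,\beta,L,R,\eps,\delta$ be as in Theorem~\ref{main}. Assume that $\log(1/m)\le L$ and that
\[
\forall\,s\le s^*,\quad\exists\,\theta_s\in H,\qquad D_\alpha(\pi_s|\gamma_{\theta_s})\le\log R .
\]
Then the above algorithm can be tuned so that $|\hat m/m-1|\le\eps$ with probability at least $1-\delta$, using at most
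\[
C\;R^{2+\lambda+1/\lambda+\kappa}\;\eps^{-\beta}\,\Big(\frac{L\log(1/\eps)}{\delta}\Big)^{C}
\]
evaluations of $S$, where $C$ depends only on $\alpha,\lambda,\kappa$.
\end{Thm}

\proof Each function $\ind_{\{S>s\}}$ with $s\le s^*$ satisfies~\eqref{H}. We tune the rounds with precision $\frac12$ and risk $\delta/(4N)$, and the last run with precision $\eps$ and risk $\delta/2$. The bound on the cost follows from~\eqref{cost}.

Consider first the \emph{ideal} algorithm, in which each $X^1$ is replaced by an independent exact draw from $\pi_s$ (compare~\cite{GHM}). Let $s_1<s_2<\cdots$ be its levels. Take two independent points with distribution $\pi_s$. Given that their lower score is $s'$, the higher point has distribution $\pi_{s'}$. Given that both scores exceed $s^*$, the two points are i.i.d.\ with distribution $\pi_{s^*}$. By induction, given $s_1,\dots,s_k$, the point used as a hit in round $k$ has distribution $\pi_{s_k}$, and the pair obtained after that round has distribution $\pi_{s_k}\otimes\pi_{s_k}$. When the rounds stop, the first particle is an exact hit for the level $s^*$.

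With $s_0=-\infty$, the ratios $\gamma(S>s_k)/\gamma(S>s_{k-1})$ are independent, and each is distributed as the maximum of two independent uniform variables on $[0,1]$. So the numbers $-\log\gamma(S>s_k)$ are the points of a Poisson process with rate $2$. The mean number of rounds is $2\log(1/m)\le2L$, and the ideal algorithm gives up with probability at most $\delta/4$. By Theorem~\ref{main}, it fails with probability at most $\delta/4+\delta/2$.

Now let ${\cal A}_k$ be the algorithm whose first $k$ rounds are ideal and whose later rounds are the true ones. The algorithms ${\cal A}_{k-1}$ and ${\cal A}_k$ differ only in round $k$, which starts in both from an exact hit. By the second conclusion of Theorem~\ref{main}, applied conditionally on $s_k$, the distributions of their outputs are within $\delta/(4N)$. Hence the true algorithm ${\cal A}_0$ is within $\delta/4$ of the ideal one ${\cal A}_N$.\cqfd

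\noindent{\bf Remark.} Suppose that a payoff $F$ vanishes outside $\{S>s^*\}$, as $(S-s^*)_+$ does. Then $\E[F(X)]=m\int F\,d\pi_{s^*}$. Iterating the map $X^0\mapsto X^1$ gives nearly independent draws from $\pi_{s^*}$, by the same argument as above. So $\E[F(X)]$ is also computed from scratch, at an extra cost polynomial in $1/\eps$ and in the relative variance of $F$ under $\pi_{s^*}$.

\subsection{Small noise diffusions}

We now check the assumption of Theorem~\ref{levels} in the large deviation regime. Let $(S_h)_{h>0}$ be scores such that each $S_h(X)$ has a continuous distribution function, and let $S_0:H\to\R$. We make two assumptions.
\begin{itemize}
\item[$({\cal L}_1)$] As $h\to0$, the pair $(hX,S_h(X))$ satisfies a large deviation principle in $E\times\R$ with speed $h^{-2}$. Its rate function is good, and is given by $I(x,y)=|x|^2/2$ if $x\in H$ and $y=S_0(x)$, and by $I(x,y)=+\infty$ otherwise.
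\item[$({\cal L}_2)$] For every $s\le s^*$, the infimum $I_s$ of $|x|^2/2$ over $\{S_0\ge s\}$ is attained at a unique point $x_s$, and it equals the infimum over $\{S_0>s\}$.
\end{itemize}
Assumption $({\cal L}_1)$ holds if $S_h(x)=S_0(hx)$ with $S_0$ continuous on $E$. It also holds if $S_h(X)$ is a continuous functional of the path of a diffusion with bounded Lipschitz coefficients driven by $hX$. This follows from the Freidlin--Wentzell theorem~\cite[Theorem~5.6.7]{DZ}, applied to the noise and the diffusion jointly.

\begin{Cor}\label{smallnoise}
Assume $({\cal L}_1)$ and $({\cal L}_2)$. Fix $\kappa>0$ and $\eps,\delta\in(0,\frac12]$. For all small enough $h$, the algorithm of Theorem~\ref{levels} can be tuned to compute $\P(S_h(X)>s^*)$ with relative error $\eps$, with probability at least $1-\delta$, using at most $e^{\kappa/h^2}$ evaluations of $S_h$.
\end{Cor}

\proof Fix $s\le s^*$. The vectors $g\in H$ for which $\ps{g,\cdot}$ is a continuous linear form on $E$ are dense in $H$. Choose one with $|g-x_s|^2<2\kappa$ and set
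\[
\varphi(x)=I_s+\frac{|g|^2}2-\ps{g,x},\qquad\mbox{so that}\qquad\varphi(x_s)=\frac{|g-x_s|^2}2<\kappa .
\]
Since $I$ is good and $x_s$ is unique, the infimum of $I$ over the closed set $\{\varphi(x)\ge\kappa,\ y\ge s\}$ is larger than $I_s$. By goodness again, and by the last part of $({\cal L}_2)$, there are $c\in(0,\kappa]$ and $\vartheta>0$ such that
\[
\inf\{I(x,y):\varphi(x)\ge\kappa,\ y\ge s-\vartheta\}>I_s+2c,\qquad\inf\{I(x,y):y>s+\vartheta\}<I_s+c .
\]
So for small $h$, and for all levels $t$ with $|t-s|\le\vartheta$,
\[
\gamma(S_h>t)\ge e^{-(I_s+c)/h^2}\qquad\mbox{and}\qquad\pi_t\big(\{x:\varphi(hx)\ge\kappa\}\big)\le e^{-c/h^2}.
\]
Let $w=d\pi_t/d\gamma_{g/h}$. Then $w(x)\le e^{(\varphi(hx)+c)/h^2}$, and
\[
\int w\,d\pi_t\le e^{|g|^2/h^2}\gamma(S_h>t)^{-2}\le e^{c'/h^2}
\]
for some constant $c'$. We split according to whether $\varphi(hx)<\kappa$ and use H\"older's inequality:
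\[
\int w^{\alpha-1}d\pi_t\le e^{2\kappa(\alpha-1)/h^2}+e^{(c'(\alpha-1)-c(2-\alpha))/h^2}.
\]
If $\alpha$ is close enough to $1$, the last term is at most $1$. Then $D_\alpha(\pi_t|\gamma_{g/h})\le3\kappa/h^2$ for small $h$.

Finitely many intervals $(s-\vartheta,s+\vartheta)$ cover $[S_0(0)-1,s^*]$, and we keep the smallest of the corresponding values of $\alpha$. For $t<S_0(0)-1$ and small $h$ we have $\gamma(S_h>t)\ge\frac12$, so $\theta_t=0$ is suitable. Theorem~\ref{levels} thus applies with $R=e^{3\kappa/h^2}$ and $L=O(h^{-2})$. With $\lambda=1$, the cost is at most $R^5$ times a polynomial in $1/h$. Since $\kappa$ is arbitrary, the result follows.\cqfd

\noindent{\bf Remark.} The algorithm uses no derivative and never computes $x_s$. No dominating point is assumed, so the drift $x_s/h$ may have an exponentially large relative variance, as in~\cite{GW}. This is where the orders $\alpha$ close to $1$ are useful.

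\section{Additional remarks}\label{remarks}

\subsection{Lower bounds}

Here $\gamma$ is the standard normal distribution on $\R^d$. A \emph{procedure of cost $n$} is any randomized algorithm that evaluates $F$ at no more than $n$ adaptively chosen points of $\R^d$. It is \emph{$\eps$-accurate} on a family of payoffs if, for each of them, $|\hat m/m-1|\le\eps$ with probability at least $3/4$.

\begin{Thm}\label{lower}
Let $s\ge1$, $e^L=6s\,e^{s^2/2}$, $\alpha\in(1,2]$ and $\eps\in(0,\frac14]$. The following holds for all $d$ large enough in terms of $s$.
\begin{itemize}
\item[$(a)$] Let $R=6s$. A procedure that is given no hit, and is $\eps$-accurate on the payoffs satisfying~\eqref{H}, has cost at least $\frac12e^{s^2/2}$.
\item[$(b)$] Let $c\in[0,s]$ and
\[
R=2^{\alpha'}\max\Big(e^{\alpha c^2/2},\ 6s\,(3\eps)^{\alpha'}e^{(s-c)^2/2}\Big).
\]
A procedure that is given one hit, and is $\eps$-accurate on the payoffs satisfying~\eqref{H}, has cost at least $\frac14e^{s^2/2}$.
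\item[$(c)$] Let $R=6s$. Suppose that a procedure is given one hit and that, for each indicator function satisfying~\eqref{H}, it returns with probability at least $\frac12$ a vector $\theta$ such that $D_1(\pi|\gamma_\theta)\le s^2/8$. Then its cost is at least $d/2$.
\end{itemize}
\end{Thm}

\proof Let $v$ be uniformly distributed on the unit sphere, and set
\[
A_v=\big\{x\in\R^d:\ \ps{v,x}\ge s,\ |x|^2\le d+d^{2/3}\big\}.
\]
As $d\to\infty$, both $\gamma(A_v)$ and $\sup_x\P(x\in A_v)$ converge to the standard normal tail at $s$. This tail lies strictly between $e^{-s^2/2}/(6s)$ and $e^{-s^2/2}$. So, for large $d$,
\begin{equation}\label{cap}
\gamma(A_v)\ge e^{-L}\qquad\mbox{and}\qquad\P(x\in A_v)\le e^{-s^2/2}\quad\mbox{for every }x\in\R^d .
\end{equation}
For $c\in[0,s]$, it follows that
\begin{equation}\label{dens}
\frac{d\gamma(\cdot\,|A_v)}{d\gamma_{cv}}\le e^{L-cs+c^2/2}=6s\,e^{(s-c)^2/2}.
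\end{equation}

$(a)$ By~\eqref{cap}, and by~\eqref{dens} with $c=s$, the payoffs $\ind_{A_v}$ and $2\,\ind_{A_v}$ satisfy~\eqref{H}. Run the procedure with all answers equal to $0$. Its queries are then independent of $v$, so they all avoid $A_v$ with probability at least $1-ne^{-s^2/2}$. On this event the outputs for the two payoffs coincide, and one of them is wrong. Hence $1-ne^{-s^2/2}\le\frac12$.

$(b)$ Let $F_v=1+3\eps\,\ind_{A_v}/\gamma(A_v)$. Its mean is $1+3\eps$, and its zero-variance distribution is
\begin{equation}\label{two}
\pi=\frac{\gamma+3\eps\,\gamma(\cdot\,|A_v)}{1+3\eps}.
\end{equation}
We have $d\pi/d\gamma\le e^L$, which gives \eqref{H}$(i)$. Recall that $e^{D_\alpha(P|Q)}=\|dP/dQ\|_{L^\alpha(Q)}^{\alpha'}$ and that $D_\alpha(\gamma|\gamma_{cv})=\alpha c^2/2$. Minkowski's inequality and~\eqref{dens} then give $D_\alpha(\pi|\gamma_{cv})\le\log R$. So $F_v$ satisfies~\eqref{H}, and so does the constant payoff $1$.

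By~\eqref{two}, with probability at least $4/7$ the hit for $F_v$ is a draw from $\gamma$, independent of $v$. Run the procedure on the payoff $1$ from this draw. With probability at least $\frac34-ne^{-s^2/2}$, its output is at most $1+\eps$ and none of its queries lies in $A_v$. The run on $F_v$ is then identical, and its output is wrong because $1+\eps<(1-\eps)(1+3\eps)$. Hence $\frac47(\frac34-ne^{-s^2/2})\le\frac14$, that is, $n\ge\frac5{16}e^{s^2/2}$.

$(c)$ Take $F=\ind_{A_v}$. By symmetry the mean of $\pi$ is $s'v$ with $s'\ge s$. By~\eqref{mean}, a successful output satisfies $|\theta-s'v|\le s/2$, so that $\ps{v,\theta/|\theta|}\ge\sqrt3/2$. For a fixed $\theta$, this confines $v$ to a spherical cap of measure at most $e^{-3d/8}$ (see~\cite{TKO}).

The distribution of the hit is at most $e^L\gamma$. At the price of a factor $e^L$ in the probability of success, we may therefore replace the hit by a draw from $\gamma$ independent of $v$. Given this draw and its own random numbers, the procedure has at most $2^n$ possible outputs. So it succeeds with probability at most $e^L2^ne^{-3d/8}$. If $n\le d/2$, this tends to $0$ as $d\to\infty$.\cqfd

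Part $(a)$ shows that the hit, or the score, cannot be dispensed with. For an indicator function, crude Monte Carlo finds a hit after $1/m$ trials on average, so $(a)$ is sharp up to a factor polynomial in $L$. Together with Theorem~\ref{main}, it says that the only exponential part of the problem is to see the event once. Part $(b)$ has two consequences.

\smallskip
-- {\em The exponent of $R$.} Take $\eps=\frac14$ and $c=s/(1+\sqrt\alpha)$, and let $s\to\infty$. Then $L=O(\log R)$, and the cost is at least
\[
R^{(1+1/\sqrt\alpha)^2-o(1)} .
\]
This exponent tends to $4$ as $\alpha\to1$. Theorem~\ref{main} with $\lambda=1$ gives $4+\kappa$ for every $\alpha$. So $4$ is the best exponent that is valid for all orders.

-- {\em The exponent of $\eps$.} Take $\alpha=2$ and $c=1$, and define $s$ by $s\,\eps^2e^{(s-1)^2/2}=1$. Then $R=216$, $L=O(\log(1/\eps))$ and $s\sim2\sqrt{\log(1/\eps)}$ as $\eps\to0$. The cost is at least $\eps^{-2}e^{s-1/2}/(4s)$, which exceeds $\eps^{-2}e^{\sqrt{\log(1/\eps)}}$ for small $\eps$. So the factor $\eps^{-2-2/\lambda}$ cannot be replaced by $\eps^{-2}$ times a power of $\log(1/\eps)$.

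\subsection{What is left open}

For the variance itself ($\alpha=2$), we only show that the best exponent of $R$ lies between $(1+1/\sqrt2)^2\approx2.91$ and $4$. The powers of $L$ and $1/\delta$ have not been optimized, and we make no claim about practical performance.

We do not compete with drifts that depend on the state, such as the non-trivial drivers of~\cite{LP}. Some restriction of this kind is necessary. By~\eqref{dens}, the distribution~\eqref{two} has density at most $12s$ with respect to the mixture $\frac12(\gamma+\gamma_{sv})$, yet $\frac14e^{s^2/2}$ evaluations are needed from one hit. Theorem~\ref{main} is thus already false for mixtures of two translations.

\section{Appendix: proof of Lemma~\ref{classical}}

$(a)$ Set $w=dP/dP'$ and $g=dP'/dP''$. The definition of $b$ gives $\frac{1+b}\alpha+\frac b\lambda=1$. By H\"older's inequality,
\[
e^{bD_{1+b}(P|P'')}=\int w^{1+b}g^b\,dP'\le\Big(\int w^\alpha dP'\Big)^{\frac{1+b}\alpha}\Big(\int g^\lambda dP'\Big)^{\frac b\lambda}.
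\]
The two integrals on the right equal $e^{(\alpha-1)D_\alpha(P|P')}$ and $e^{\lambda D_{1+\lambda}(P'|P'')}$. It remains to note that $\frac{(1+b)(\alpha-1)}{b\alpha}=\frac\beta{\alpha'}=1+\frac1\lambda$.

\smallskip
\noindent$(b)$ Set $\chi_i=W(U_i)\Psi(U_i)$, so that $\E\|\chi_i\|^{1+b}\le c^{1+b}e^{b\rho}$. Let $\epsilon_1,\dots,\epsilon_n$ be independent random signs. We use symmetrization, Jensen's inequality and the fact that $1+b\le2$:
\begin{align*}
\E\Big\|\sum_i(\chi_i-\E\chi_i)\Big\|&\le2\,\E\Big\|\sum_i\epsilon_i\chi_i\Big\|\le2\,\E\Big(\sum_i\|\chi_i\|^2\Big)^{\frac12}\\
&\le2\,\E\Big(\sum_i\|\chi_i\|^{1+b}\Big)^{\frac1{1+b}}\le2c\,\big(ne^{b\rho}\big)^{\frac1{1+b}}.
\end{align*}
Dividing by $n$ gives the result, since $b/(1+b)=1/\beta$.\cqfd

\begin{thebibliography}{99}\small

\bibitem{ARO} B. Arouna, Adaptative Monte Carlo method, a variance reduction technique, \emph{Monte Carlo Methods Appl.} 10 (2004).

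\bibitem{VBE} B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, \emph{Ann. Math. Statist.} 36 (1965).

\bibitem{BFMS} J. Beh, E. Flayac, J. Morio and F. Simatos, Consistency considerations for rare-event importance sampling, arXiv:2611.10094.

\bibitem{BSS} J. Beh, Y. Shadmi and F. Simatos, Insight from the Kullback--Leibler divergence into adaptive importance sampling schemes for rare event analysis in high dimension, \emph{Ann. Appl. Probab.} (2025), arXiv:2309.16828.

\bibitem{BS} A. Block and A. Shetty, Partition function estimation under bounded $f$-divergence, arXiv:2602.23535.

\bibitem{CD} S. Chatterjee and P. Diaconis, The sample size required in importance sampling, \emph{Ann. Appl. Probab.} 28 (2018).

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd edition, Springer, 1998.

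\bibitem{VEH} T. van Erven and P. Harremo\"es, R\'enyi divergence and Kullback--Leibler divergence, \emph{IEEE Trans. Inform. Theory} 60 (2014).

\bibitem{GLL} R. Ge, H. Lee and J. Lu, Estimating normalizing constants for log-concave distributions: algorithms and lower bounds, arXiv:1911.03043.

\bibitem{GKR} B. Ghazi, P. Kamath and P. Raghavendra, Dimension reduction for polynomials over Gaussian space and applications, arXiv:1708.03808.

\bibitem{GHS} P. Glasserman, P. Heidelberger and P. Shahabuddin, Asymptotically optimal importance sampling and stratification for pricing path-dependent options, \emph{Math. Finance} 9 (1999).

\bibitem{GW} P. Glasserman and Y. Wang, Counterexamples in importance sampling for large deviations probabilities, \emph{Ann. Appl. Probab.} 7 (1997).

\bibitem{GHM} A. Guyader, N. Hengartner and E. Matzner-L{\o}ber, Simulation and estimation of extreme quantiles and extreme probabilities, \emph{Appl. Math. Optim.} 64 (2011).

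\bibitem{HDM} T. Homem-de-Mello, A study on the cross-entropy method for rare-event probability estimation, \emph{INFORMS J. Comput.} 19 (2007).

\bibitem{JL} B. Jourdain and J. Lelong, Robust adaptive importance sampling for normal random vectors, \emph{Ann. Appl. Probab.} 19 (2009).

\bibitem{KCJ} J. Kuntz, F. R. Crucinio and A. M. Johansen, Product-form estimators: exploiting independence to scale up Monte Carlo, arXiv:2102.11575.

\bibitem{LP} V. Lemaire and G. Pag\`es, Unconstrained recursive importance sampling, \emph{Ann. Appl. Probab.} 20 (2010), arXiv:0807.0762.

\bibitem{LRSS} M. Li, H. Reimann, T. Schorlepp and G. Stadler, Beyond exponential tilting: sharp asymptotics and improved importance sampling for rare events, arXiv:2610.27434.

\bibitem{MIR} I. Mironov, R\'enyi differential privacy, \emph{IEEE Computer Security Foundations Symposium}, 2017.

\bibitem{NEA} R. M. Neal, Markov chain sampling for non-linear state space models using embedded hidden Markov models, technical report, University of Toronto, 2003.

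\bibitem{NEL} E. Nelson, The free Markoff field, \emph{J. Funct. Anal.} 12 (1973).

\bibitem{RK} R. Y. Rubinstein and D. P. Kroese, \emph{The Cross-Entropy Method}, Springer, 2004.

\bibitem{SC} T. Salimans and R. Chen, Learning Montezuma's Revenge from a single demonstration, arXiv:1812.03381.

\bibitem{TKO} T. Tkocz, An upper bound for spherical caps, \emph{Amer. Math. Monthly} 119 (2012).

\bibitem{WKT} Q. Wang, A. Katsevich and S. Tong, Geometry-informed importance sampling for rare events, arXiv:2610.27442.

\end{thebibliography}
\end{document}
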